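\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[a4paper, top=1in, bottom=1.25in, left=1.25in, right=1.25in]{geometry}

\newcommand{\stmt}[1]{\vskip 8pt\noindent\textbf{#1}\ }
\newcommand{\pf}{\vskip 4pt\noindent\emph{Proof.}\ }
\newcommand{\bpi}{\bar{\pi}}
\newcommand{\bPhi}{\bar{\Phi}}

\begin{document}

\title{\Large An Exactly Incentive Compatible Bitcoin Fee Design\\ with Nearly Monopolistic Revenue}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bitcoin fees are set by an auction in which neither the bidders nor the auctioneer can be trusted. Lavi, Sattath and Zohar \cite{LSZ17} proposed the \emph{monopolistic price} (MP) mechanism, which earns good revenue and cannot be manipulated by the miner. Yao \cite{Yao18} proved that MP is nearly incentive compatible (IC) for users with iid values. In this paper we show that almost all of the MP revenue can be obtained with \emph{exact} incentive compatibility on both sides, and with no distributional assumption. For every block size we construct a randomized mechanism in which no user gains by shading, splitting or faking bids, and the miner does not gain by deleting or inserting bids. If MP earns $R$ currency units from $k^\ast$ winners, our mechanism pays the miner a fraction $1-O(\sqrt{\log R/k^\ast})$ of $R$ in expectation. We prove that this rate is optimal in the worst case. The mechanism burns some of the fees, and it has to: without burning, an exactly IC mechanism can guarantee only a fraction $1/(1+\ln H)$ of the MP revenue for values in $[1,H]$.
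\end{abstract}

\newpage

\section{Introduction}

A \emph{blockchain} such as Bitcoin auctions the space in each block under difficult conditions. The auctioneer is an anonymous \emph{miner}, who reads all the bids, may discard any of them, and may add bids of its own. A \emph{user} may bid under as many names as she likes. Moreover, the rules are written into the protocol long before anyone knows what the demand will be.

Lavi, Sattath and Zohar \cite{LSZ17} sought a fee design that earns good revenue under these conditions, resists manipulation by the miner, and lets users simply bid their values. Their main candidate, the \emph{Monopolistic Price} (MP) mechanism, meets the first two goals. They conjectured that it nearly meets the third when there are many users with iid values, and Yao \cite{Yao18} proved this. On particular bid vectors, however, a user can still halve her fee by lying, no matter how large the market is. A second candidate, the RSOP auction of Goldberg et al.\ \cite{GHKSW06}, is truthful but has to trust the miner. A posted price is exactly IC for both sides, but earns good revenue only if it happens to suit the demand. To our knowledge, the best worst-case guarantee previously available under exact IC was that of a random posted price, which earns a fraction $1/(1+\ln H)$ of the MP revenue for values in $[1,H]$.

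We will prove that the three goals can be met together. Our \emph{Soft Monopolistic Price} (SMP) mechanism is exactly IC for the miner, and exactly IC for users who may submit any number of bids. It needs no prior and no upper bound on the values. Its only parameter is the block size, which may be finite or infinite. On every bid vector, the miner's expected reward is at least
\begin{align*}
\left(1-6\sqrt{\frac{\ln (2R)}{k^\ast}}\right)R,
\end{align*}
where $R$ is the MP revenue, measured in the smallest currency unit, and $k^\ast$ is the number of MP winners.

Yao \cite{Yao18} also raised the general question of how incentive compatibility limits revenue. For exact IC on both sides we determine the answer. The worst-case relative loss against MP is of order $\sqrt{\ln R/k^\ast}$, so the bound above is optimal up to the constant. If all fees must go to the miner, as in Bitcoin today, then the fraction $1/(1+\ln H)$ cannot be improved. Thus a protocol that burns some of the fees can guarantee the miner far more than one that hands over everything.

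\vskip 4pt
\noindent\emph{Related Work:} We use the model of fee mechanisms developed by Roughgarden \cite{Rou21} and Chung and Shi \cite{CS23}, which allows fees to be burnt as in Ethereum's EIP-1559. Much of the later work adds some form of collusion resistance. This leads to impossibility theorems \cite{CS23, CRS24, GY24, ZPW26}, or to revenue guarantees that rest on priors or on assumptions about the number of honest users \cite{CSZZ22, WSC23}. Ganesh, Thomas and Weinberg \cite{GTW24, GTW26} study mechanisms that are IC for both sides and leave the miner nothing to gain off-chain. Their constructions use either cryptography or a known prior. Deng et al.\ \cite{DLL20} give quantitative versions of the near-IC property of MP. For untrusted sellers who keep all payments, see \cite{AL20, KKR24}. In that setting Shinozaki \cite{Shi25} and Zeng \cite{Zen25} find that strong resistance to fake bids leads to posted prices, and our Theorem 5(a) is an observation of the same kind.

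Our construction borrows several tools. Pricing each user from the other bids, and using a losing bid as a price floor when supply is limited, come from \cite{GHKSW06}. McSherry and Talwar \cite{MT07} drew prices from a Gibbs distribution to obtain approximate truthfulness, and Huang and Kannan \cite{HK12} used the associated free energy to obtain truthful payments. Giving each price its own temperature is the weighted entropy method of Bubeck et al.\ \cite{BDHN17}. All of these works trust the seller. The new ingredients here are to pay the miner a convex potential whose gradient is covered by truthful fees, and to shift the demand curve at random so that the same potential also deters the users' fake bids.

\section{The Model and Known Results}

There are $n$ users, each with one transaction, and user $i$ has value $v_i\geq 0$ for having it confirmed in the next block. A block holds at most $K$ transactions, where $K=\infty$ is allowed. As in \cite{LSZ17, Yao18}, we consider a single block. All players are risk neutral.

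\subsection{The MP and RSOP Mechanisms}

Let $b_1\geq\cdots\geq b_n$ be the entries of $v=(v_1,\ldots,v_n)$ in sorted order. The \emph{monopolistic revenue} is
\begin{align*}
R(v)=\max_{k\leq \min\{n,K\}} k\cdot b_k,
\end{align*}
and $k^\ast=k^\ast(v)$ denotes the largest maximizer. MP confirms the $k^\ast$ highest bids at the price $b_{k^\ast}$. The \emph{discount ratio} of a user is the fraction of this price that she could save by bidding strategically.

\stmt{Theorem A} (Yao \cite{Yao18})\\
Let $K=\infty$ and let the values be iid. As $n\to\infty$, the expected discount ratio of a given user under MP tends to $0$. The expected maximum over all users tends to $0$ if the support is bounded, but not for every distribution.
\vskip 8pt

The RSOP auction divides the bids at random into two sets, and offers each set the monopolistic price of the other.

\stmt{Theorem B} (Goldberg et al.\ \cite{GHKSW06})\\
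Let $K=\infty$. RSOP is truthful, and for fixed $H$ its expected revenue on $v\in[1,H]^n$ is $(1-o(1))R(v)$.

\subsection{Exact Incentive Compatibility}

A \emph{fee mechanism} $M$ consists of two rules, neither of which can see who made a bid. The \emph{inclusion rule} tells the miner which bids to put in the block. It cannot be enforced. The \emph{on-chain rule} is enforced by the protocol. It sees only the block, together with public random coins drawn after the block is fixed. It decides which bids in the block are confirmed, what they pay, and what reward the miner receives.

A confirmed bid pays a fee between $0$ and its amount, and other bids pay nothing. The reward lies between $0$ and the total fees, and the difference is \emph{burnt}. We write $M(v)$ for the expected reward when the bids are $v$ and the miner is honest.

\vskip 8pt
\noindent\emph{Definition.} [Exact IC]\ A mechanism is \emph{exactly IC} if both of the following hold.

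\vskip 4pt
\noindent\textbf{User IC:} Fix any bids of the other users, and let the miner be honest. A user may submit any finite collection of bids. She pays the fees of all of them, and receives her value if at least one is confirmed. Then a single truthful bid maximizes her expected utility.

\vskip 4pt
\noindent\textbf{Miner IC:} Fix any bid vector $v$. The miner may form any block out of bids in $v$ and fake bids of its own, paying the fees of the latter. Then its expected net income is at most $M(v)$.
\vskip 8pt

User IC covers the bid-splitting attack of \cite{LSZ17, Yao18}, where all the pieces must be confirmed. It also covers the attack of \cite{CS23}, where one designated bid must be confirmed. We do not ask for resistance to side contracts, because it is incompatible with any revenue at all.

\stmt{Theorem C} (Chung and Shi \cite{CS23})\\
If a fee mechanism is truthful, and no coalition of the miner and one user can gain by deviating, then the miner's reward is always $0$.
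\vskip 8pt

For a distribution $F$ on $[0,\infty)$, let $r_F=\sup_p\, p\cdot\Pr_{z\sim F}\{z\geq p\}$. Of the theorems in this section, only the next one is used in our proofs.

\stmt{Theorem D} (Myerson \cite{Mye81})\\
In a truthful mechanism with values drawn iid from $F$, the expected fee of each user is at most $r_F$.

\section{Main Results}

Theorems 1--3 show what exactly IC mechanisms can earn. Theorems 4 and 5 show that the loss and the burning in our construction are unavoidable.

\subsection{Exact IC with Nearly Monopolistic Revenue}

\noindent\textbf{Theorem 1.} For every block size $K\leq\infty$ there is an exactly IC mechanism SMP such that, for every bid vector $v$ with $b_{k^\ast}\geq 1$,
\begin{align*}
SMP(v)\geq \left(1-6\sqrt{\frac{\ln (2R(v))}{k^\ast(v)}}\right)R(v).
\end{align*}

\noindent\emph{Remark 1.} Incentive compatibility holds for all nonnegative real bids. The condition $b_{k^\ast}\geq1$ only fixes the unit of money, and holds automatically for nonzero vectors of integer bids. We have not optimized the constant $6$.
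\vskip 8pt

Actual transactions differ in size, and the theorem extends to this case. Suppose each bid has a public size in $(0,1]$ and names a \emph{rate}, that is, a fee per unit of size. A block holds total size at most $K$. A user may submit bids of any sizes. Her transaction is indivisible, so she receives her value if one of her confirmed bids is at least as large as that transaction. Let $D(p)$ be the total size of the bids with rate at least $p$.

\stmt{Theorem 1A.} With variable sizes, SMP is exactly IC. For all real $p\geq 1$ and $1\leq j\leq\min\{D(p),K\}$, its expected reward is at least $p\,\bigl(j-6\sqrt{j\ln(2jp)}\bigr)$.
\vskip 8pt

Theorem 1 is the case of unit sizes, with $p=b_{k^\ast}$ and $j=k^\ast$. For iid values, the one mechanism SMP asymptotically attains the bound of Theorem D for every distribution.

\stmt{Theorem 2.} Let $K=\infty$. For any distribution $F$ on $[0,\infty)$,
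\begin{align*}
\lim_{n\to\infty}\frac1n E_{v_1,\ldots,v_n\sim F}[SMP(v)]=r_F.
\end{align*}
If $r_F<\infty$, the expected amount burnt is $o(n)$. If $F$ has a finite positive mean, then $E[SMP(v)]/E[R(v)]\to 1$.
\vskip 8pt

The method is not confined to single-parameter users. Let $\Omega$ be a finite set of services, such as bundles of computation and storage, in unlimited supply. A bid is now a valuation $w:\Omega\to[0,\infty)$, and a \emph{price list} is a function $f:\Omega\to[0,H]$. Under $f$, the bid $w$ buys a service maximizing $w-f$, or nothing if the maximum is negative. Ties are broken by a fixed rule. Let $R_f(v)$ be the resulting revenue from the bids $v$. As in \cite{CS23}, a user may misreport her valuation and may add any number of fake bids, whose services are worthless to her.

\stmt{Theorem 3.} For any $N$ price lists and any $0<\lambda\leq 1/6$, there is a mechanism $M$ in which neither a user nor the miner gains by deviating, and such that for all $v$,
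\begin{align*}
M(v)\geq e^{-\lambda}\max_f R_f(v)-H\left(3+\frac{1+\ln N}{\lambda}\right).
\end{align*}
Guarantees of this type were obtained for a trusted seller by Balcan et al.\ \cite{BBHM05}.

\subsection{The Cost of Exact IC}

The rate in Theorem 1 cannot be improved, even if the bids take only two known values.

\stmt{Theorem 4.} There is an absolute constant $h_0$ with the following property. Let $h\geq h_0$ be an integer, let $K\geq h^2$, and let $M$ be exactly IC. Then some vector $v$ of at most $h^2$ bids from $\{1,h\}$ satisfies $k^\ast(v)>h$ and
\begin{align*}
M(v)<\left(1-\frac14\sqrt{\frac{\ln R(v)}{k^\ast(v)}}\right)R(v).
\end{align*}

Let $\beta(v)$ denote the expected amount burnt on the bid vector $v$.

\stmt{Theorem 5.} Let $M$ be exactly IC.\\
(a) Suppose $M$ never burns. Then for every $H\geq1$ there is $z\in[1,H]$ such that, for every $n\leq K$, the vector $v$ of $n$ bids equal to $z$ has $M(v)\leq R(v)/(1+\ln H)$.\\
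(b) Let $n\leq K$ and $0<\epsilon<1$. Suppose $M(v)\geq(1-\epsilon)R(v)$ for all $v\in\{1,2\}^n$. Then $\epsilon\geq\frac{1}{12\sqrt n}$, and $\beta(v)\geq\frac{1}{384\epsilon}-2\epsilon$ for some $v\in\{1,2\}^n$.

\vskip 8pt
\noindent\emph{Remark 2.} Part (a) is tight for $K=\infty$. Post one random price with distribution function $(1+\ln p)/(1+\ln H)$ on $[1,H]$. This is exactly IC, and each bid $v_i\in[1,H]$ pays $v_i/(1+\ln H)$ in expectation.

\section{An Overview of the Proof for Theorem 1}

Take $K=\infty$ for now. It helps to see first why the miner cannot manipulate MP. The revenue $\max_p p\,D(p)$ is a convex increasing function of the demand curve $D$, and its derivative in the direction of one bid is the fee of that bid. By convexity, a set of fake bids adds no more to the revenue than the sum of their fees. The trouble for the users is that this derivative is evaluated with their own bids included, and one bid can make it jump.

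We therefore replace the maximum by a soft maximum such as $T\ln\sum_p e^{pD(p)/T}$, where $T$ is a temperature. Its derivative is the expected fee under a random price, drawn with probability proportional to $e^{pD(p)/T}$. One more bid multiplies the probability of the price $p$ by at most $e^{\lambda}$, where $\lambda=p/T$. We draw the price of each user from the distribution determined by the \emph{other} bids, which makes a single bid truthful. Inside the soft maximum we credit the miner with $e^{-\lambda}p$ in place of $p$. The fees then cover the derivatives again, and the convexity argument survives. The miner is paid the soft maximum, and the remaining fees are burnt.

No single temperature suits all inputs, since $T$ must be well above the price and well below the revenue. So we use a countable family of \emph{offers}, each with its own price and temperature. It remains true that one bid cannot raise the probability of an offer by much.

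This creates the main difficulty. With many temperatures, one high bid can nearly wipe out the probability of a low price. A user can exploit this by adding many low fake bids. They pull down her own price, which is computed without her real bid. They cost her almost nothing, because their prices are computed with it.

The remedy is to subtract one exponential random variable from the whole demand curve, and average. After this, no single bid can reduce any probability by more than a constant factor (Lemma 2). An integration by parts then bounds the fall in the price by the rise in the potential (Lemma 3). Fake bids already pay for that rise, as this is what keeps the miner honest. Hence the same payments deter the users (Lemma 4).

Finally, a finite block is handled by using the first excluded bid as a price floor. The miner can move this floor at no cost, so we make its expected reward independent of the floor.

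\section{Proof of Theorem 1}

We prove the more general Theorem 1A. Section 5.1 is stated abstractly, so that it can be reused for Theorem 3. We write $y^+=\max\{y,0\}$.

\subsection{The Potential}

Let $\mathcal L$ be a finite or countable set of \emph{offers}. Each $\ell\in\mathcal L$ has a price $p_\ell>0$, a number $\lambda_\ell\in(0,\frac16]$, and a weight $\nu_\ell>0$, where $\sum_\ell\nu_\ell=1$. Define its \emph{credited price} and its \emph{temperature} by
\begin{align*}
c_\ell=e^{-\lambda_\ell}p_\ell,\qquad T_\ell=c_\ell/\lambda_\ell.
\end{align*}
We assume that $\inf_\ell T_\ell>0$ and that $\tau=\sum_\ell\nu_\ell T_\ell$ is finite.

Below, $d$ and $d'$ denote bounded real vectors indexed by $\mathcal L$, possibly with negative entries. Inequalities between vectors are coordinatewise, and adding a scalar to a vector means adding it to each coordinate. Let $\theta(d)$ be the real number for which the quantities
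\begin{align}
\pi_\ell(d)=\nu_\ell\exp\bigl(\lambda_\ell d_\ell-\theta(d)/T_\ell\bigr) \label{eq:pi}
\end{align}
sum to $1$. It exists and is unique: as a function of $\theta$, the sum is finite, continuous and strictly decreasing, with limits $\infty$ and $0$. Define the \emph{potential}
\begin{align*}
\Phi(d)=\theta(d)+\sum_\ell T_\ell\,\pi_\ell(d).
\end{align*}
This is finite because $\pi_\ell(d)/\nu_\ell$ is bounded in $\ell$.

\stmt{Lemma 1.}\\
(a) $\Phi(d')-\Phi(d)\geq\sum_\ell c_\ell\,\pi_\ell(d)(d'_\ell-d_\ell)$ for all $d,d'$.\\
(b) If $d\leq d'$, then $\Phi(d)\leq\Phi(d')$ and $\pi_\ell(d')\leq e^{\lambda_\ell(d'_\ell-d_\ell)}\pi_\ell(d)$ for all $\ell$.\\
(c) $\Phi(0)=\tau$, and $\Phi(d)\geq c_\ell d_\ell-T_\ell\ln(1/\nu_\ell)$ for all $\ell$.

\pf Let $\delta=\theta(d')-\theta(d)$. By Eq.~\eqref{eq:pi} and the inequality $e^y\geq1+y$,
\begin{align}
\pi_\ell(d')=\pi_\ell(d)\,e^{\lambda_\ell(d'_\ell-d_\ell)-\delta/T_\ell}
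\geq\pi_\ell(d)\bigl(1+\lambda_\ell(d'_\ell-d_\ell)-\delta/T_\ell\bigr). \label{eq:ratio}
\end{align}
Multiplying by $T_\ell$ and summing over $\ell$ gives (a). If $d\leq d'$, then (a) gives $\Phi(d)\leq\Phi(d')$. Also $\delta\geq0$, since otherwise every $\pi_\ell$ would strictly increase. The equality in \eqref{eq:ratio} now completes (b). For (c), note that $\theta(0)=0$, and that $\pi_\ell(d)\leq1$ means $\theta(d)\geq c_\ell d_\ell-T_\ell\ln(1/\nu_\ell)$. \qed
\vskip 8pt

Let $Z$ be an exponential random variable with mean $3$, and put
\begin{align*}
\bPhi(d)=E[\Phi(d-Z)],\qquad \bpi_\ell(d)=E[\pi_\ell(d-Z)].
\end{align*}
By Lemma 1(a), the function $\phi_d(z)=\Phi(d-z)$ has at every real $z$ a supporting line of slope $-\sum_\ell c_\ell\pi_\ell(d-z)$. So it is convex and nonincreasing, and hence Lipschitz on $[0,\infty)$. Its derivative equals this slope almost everywhere. It follows that $\bPhi(d)$ is finite and that
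\begin{align}
\sum_\ell c_\ell\,\bpi_\ell(d)=-E[\phi_d'(Z)]<\infty. \label{eq:mean}
\end{align}
Clearly $\bpi(d)$ is a probability distribution on $\mathcal L$. Taking expectations shows that Lemma 1(a) and (b) also hold for $\bPhi$ and $\bpi$. We will use (a) in the form
\begin{align}
\bPhi(d')-\bPhi(d)\leq W(d,d'),\quad\text{where}\quad W(d,d')=\sum_\ell c_\ell\,\bpi_\ell(d')(d'_\ell-d_\ell). \label{eq:tangent}
\end{align}

\stmt{Lemma 2.} [Stability Lemma]\ If $d\leq d'\leq d+1$, then for all $\ell$,
\begin{align*}
c_\ell\,\bpi_\ell(d')\leq p_\ell\,\bpi_\ell(d)\qquad\text{and}\qquad \bpi_\ell(d)\leq e^{1/2}\,\bpi_\ell(d').
\end{align*}

\pf The first inequality follows from Lemma 1(b) and $p_\ell=e^{\lambda_\ell}c_\ell$. For the second, recall that $Z-1$, conditioned on $Z\geq1$, has the same distribution as $Z$. Hence
\begin{align*}
\bpi_\ell(d+1)\geq\Pr\{Z\geq1\}\,\bpi_\ell(d)=e^{-1/3}\,\bpi_\ell(d).
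\end{align*}
Lemma 1(b), applied to $d'\leq d+1$, gives $\bpi_\ell(d+1)\leq e^{1/6}\bpi_\ell(d')$. \qed

\stmt{Lemma 3.} [Influence Lemma]\ If $d\leq d'$, then
\begin{align*}
\sum_\ell p_\ell\bigl(\bpi_\ell(d)-\bpi_\ell(d')\bigr)^+\leq\tfrac12\,e^{1/6}\,W(d,d').
\end{align*}

\pf Write $W=W(d,d')$. The function $g=\phi_{d'}-\phi_d$ is nonnegative and Lipschitz on $[0,\infty)$. Integrating by parts against the density $\frac13e^{-z/3}$ gives $E[g'(Z)]=\frac13\bigl(E[g(Z)]-g(0)\bigr)$. Therefore, by Eqs.~\eqref{eq:mean} and \eqref{eq:tangent},
\begin{align}
\sum_\ell c_\ell\bigl(\bpi_\ell(d)-\bpi_\ell(d')\bigr)=E[g'(Z)]\leq\tfrac13\bigl(\bPhi(d')-\bPhi(d)\bigr)\leq\tfrac13W. \label{eq:net}
\end{align}
Lemma 1(b) and $1-e^{-y}\leq y$ give $\bpi_\ell(d')-\bpi_\ell(d)\leq\lambda_\ell(d'_\ell-d_\ell)\,\bpi_\ell(d')$. Thus
\begin{align}
\sum_\ell c_\ell\bigl(\bpi_\ell(d')-\bpi_\ell(d)\bigr)^+\leq\tfrac16W. \label{eq:up}
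\end{align}
Since $y+(-y)^+=y^+$, adding \eqref{eq:net} and \eqref{eq:up} yields $\sum_\ell c_\ell(\bpi_\ell(d)-\bpi_\ell(d'))^+\leq\frac12W$. Finally, $p_\ell\leq e^{1/6}c_\ell$. \qed
\vskip 8pt

We now bring in the bids. Suppose each bid $x$ comes with a vector $a(x)\in[0,1]^{\mathcal L}$, where $p_\ell\,a_\ell(x)$ is what $x$ pays under the offer $\ell$. Fix a cap $\kappa\in(0,\infty]$. For a finite set $X$ of bids, define its \emph{demand vector} by
\begin{align*}
d_\ell(X)=\min\Bigl\{\kappa,\ \sum_{x\in X}a_\ell(x)\Bigr\}.
\end{align*}
Bids with equal contents count as distinct elements, and $X-x$ means $X\setminus\{x\}$. For $S\subseteq X$ we have
\begin{align}
0\leq d(X)-d(X\setminus S)\leq\sum_{s\in S}a(s). \label{eq:demand}
\end{align}
Define the \emph{reward} of $X$, and the \emph{basic fee} of a bid $x\in X$, by
\begin{align*}
\mu(X)=\bPhi(d(X))-\bPhi(0),\qquad q(x,X)=\sum_\ell p_\ell\,a_\ell(x)\,\bpi_\ell(d(X-x)).
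\end{align*}
By Lemma 1(b), adding bids never decreases $\mu$. In particular $\mu(X)\geq\mu(\emptyset)=0$.

\stmt{Lemma 4.} [Covering Lemma]\ Let $S\subseteq X$.\\
(a) $\mu(X)-\mu(X\setminus S)\leq\sum_{s\in S}q(s,X)$.\\
(b) Let $x\in X\setminus S$ and $d'=d(X-x)$. If $d((X-x)\setminus S)\leq d\leq d'$, then
\begin{align*}
\sum_\ell p_\ell\bigl(\bpi_\ell(d)-\bpi_\ell(d')\bigr)^+\leq\sum_{s\in S}q(s,X).
\end{align*}
(c) $\mu(X)\geq c_\ell\,(d_\ell(X)-3)-T_\ell\ln(1/\nu_\ell)-\tau$ for all $\ell$.

\pf Put $Q=\sum_{s\in S}\sum_\ell c_\ell\,a_\ell(s)\,\bpi_\ell(d(X))$. For every $y\in X$ we have $d(X-y)\leq d(X)\leq d(X-y)+1$, so Lemma 2 applies to this pair of vectors. Its first inequality gives $Q\leq\sum_{s\in S}q(s,X)$.

By Eqs.~\eqref{eq:tangent} and \eqref{eq:demand}, $\mu(X)-\mu(X\setminus S)\leq Q$. This proves (a).

In (b), Eq.~\eqref{eq:demand} gives $0\leq d'-d\leq\sum_{s\in S}a(s)$. The second inequality of Lemma 2 gives $\bpi_\ell(d')\leq e^{1/2}\bpi_\ell(d(X))$. Hence $W(d,d')\leq e^{1/2}Q$. By Lemma 3, the left side of (b) is at most $\frac12e^{2/3}Q$. This is at most $Q$, as $e^2<8$.

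Part (c) follows from Lemma 1(c), together with $E[Z]=3$ and $\bPhi(0)\leq\Phi(0)=\tau$. \qed

\subsection{The Mechanism}

If $K<4$, the revenue bound in Theorem 1A is negative, and we may confirm nothing. Assume $K\geq4$. Denote the size and rate of a bid $x$ by $\sigma_x$ and $\rho_x$.

The offers are the integer pairs $\ell=(i,m)$ with $i\geq1$ and $m\geq6$, where
\begin{align*}
p_\ell=\frac im,\qquad \lambda_\ell=\frac1m,\qquad \nu_\ell=\frac{4}{i(i+1)(i+2)}\cdot\frac{6}{m(m+1)}.
\end{align*}
Each of the two factors of $\nu_\ell$ sums to $1$. We have $T_\ell=ie^{-1/m}$, so
\begin{align}
e^{-1/6}\leq T_\ell\leq i,\qquad \tau\leq\sum_{i\geq1}\frac{4}{(i+1)(i+2)}=2,\qquad \frac1{\nu_\ell}\leq i^3m^2. \label{eq:params}
\end{align}
Let $a_\ell(x)=\sigma_x$ if $\rho_x\geq p_\ell$, and $a_\ell(x)=0$ otherwise. Let $\kappa=K-3$.

Given a list of bids, sort it by decreasing rate, keeping tied bids in their given order. Its \emph{head} is the longest initial segment of total size at most $K-1$. Its \emph{floor} is the rate of the next bid, or $0$ if there is none.

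\vskip 8pt
\noindent\emph{Definition.} [SMP mechanism]
\begin{enumerate}
\item The miner sorts the pending bids, and includes their head followed by the next bid, if any.
\item The protocol computes the head $X$ and the floor $t$ of the block, and draws one uniform number $U\in(0,1)$. For each $x\in X$, let $G_x$ be the distribution function of $p_\ell$ when $\ell\sim\bpi(d(X-x))$, and let $P_x=\inf\{p: G_x(p)\geq U\}$.
\item A bid $x\in X$ is confirmed if $P_x\leq\rho_x$, and then pays $\sigma_x\max\{P_x,t\}$. No other bid is confirmed.
\item Let $\Gamma$ be the expectation over $U$ of the total fees. The miner receives the fraction $\mu(X)/\Gamma$ of the fees (nothing if $\Gamma=0$), and the rest is burnt.
\end{enumerate}

Every $x\in X$ has $\rho_x\geq t$, so no bid pays more than it offers. The price $P_x$ has distribution $G_x$, so the expected fee of $x$ is at least $q(x,X)$. Lemma 4(a) with $S=X$ then gives $0\leq\mu(X)\leq\Gamma$. Hence the reward never exceeds the fees collected, and its expectation is $\mu(X)$. All this holds for any block, honest or not. An honest block has size at most $K$, and has the same head and floor as the list of pending bids.

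For a set $Y$ of bids, let $D_Y(p)$ be the total size of its bids with rate at least $p$. With the convention $\sup\emptyset=0$, put
\begin{align*}
t_\sigma(Y)=\sup\{p\geq0:\ D_Y(p)>K-1-\sigma\}.
\end{align*}
This threshold does not decrease when $\sigma$ grows or when bids are added to $Y$.

\stmt{Fact 1.} Let $B$ be a list of bids with head $X$ and floor $t$.\\
(a) $d(X)=d(B)$, and $d(X-x)=d(B-x)$ for all $x\in X$.\\
(b) If $x\in X$, then $t=t_{\sigma_x}(B-x)$.\\
(c) If $x\in B$ and $\rho_x>t_{\sigma_x}(B-x)$, then $x\in X$.

\pf (a) Fix $\ell$. If all bids of rate at least $p_\ell$ lie in $X$, the $\ell$-th coordinates agree. Otherwise every bid of $X$ has rate at least $p_\ell$, and $X$ has total size more than $K-2$. Then all four coordinates equal the cap $K-3$.

(b) By the definition of the floor, $t=\sup\{p\geq0: D_B(p)>K-1\}$. For $p\leq\rho_x$, the conditions $D_B(p)>K-1$ and $D_{B-x}(p)>K-1-\sigma_x$ are equivalent. For $p>\rho_x$ both fail, since all bids of rate at least $p$ precede $x$ in the head.

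(c) The hypothesis gives $D_{B-x}(\rho_x)\leq K-1-\sigma_x$. Thus all bids of rate at least $\rho_x$ fit in the head. \qed

\subsection{Incentive Compatibility}

\noindent\textbf{Miner IC.} Let $B$ be the set of real bids. By Fact 1(a), the honest miner expects $\mu(B)$. Consider any other block. Let $X$ be its head, and $S$ the set of fake bids in $X$. The miner's expected net income is at most
\begin{align*}
\mu(X)-\sum_{s\in S}q(s,X)\leq\mu(X\setminus S)\leq\mu(B),
\end{align*}
by Lemma 4(a) and the inclusion $X\setminus S\subseteq B$.

\vskip 8pt
\noindent\textbf{User IC.} Consider a user whose transaction has size $\sigma$ and value $\sigma w$. Let $Y$ be the set of other users' bids, and put
\begin{align*}
d=d(Y),\qquad t_0=t_\sigma(Y),\qquad u_\ell=\sigma\bigl(w-\max\{p_\ell,t_0\}\bigr)^+.
\end{align*}
We claim that her expected utility from one truthful bid is $\sum_\ell\bpi_\ell(d)u_\ell$. If the bid lies in the head, this follows from Fact 1(a) and (b), since then $w\geq t_0$. If it does not, then $w\leq t_0$ by Fact 1(c), and both quantities are $0$.

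Now let her submit any collection of bids. Let $B$ be the list of all pending bids, with head $X$ and floor $t$. If she has no bid of size at least $\sigma$ in $X$, her utility is at most $0$, and she has gained nothing. Otherwise, among these bids choose $x$ with the largest $G_x(\rho_x)$. A bid $y\in X$ is confirmed exactly when $U\leq G_y(\rho_y)$. So she receives her value exactly when $x$ is confirmed.

Let $S$ be the set of her other bids in $X$, and let $d'=d(X-x)$. By Fact 1(b), $t=t_{\sigma_x}(B-x)\geq t_0$. Hence her expected utility is at most
\begin{align*}
\sum_\ell\bpi_\ell(d')\,u_\ell-\sum_{s\in S}q(s,X).
\end{align*}
Let $u^\ast=\sigma(w-t_0)^+$, so that $0\leq u^\ast-u_\ell\leq p_\ell$. Since $\bpi(d)$ and $\bpi(d')$ both sum to $1$,
\begin{align}
\sum_\ell\bigl(\bpi_\ell(d')-\bpi_\ell(d)\bigr)u_\ell
&=\sum_\ell\bigl(\bpi_\ell(d)-\bpi_\ell(d')\bigr)(u^\ast-u_\ell)\nonumber\\
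&\leq\sum_\ell p_\ell\bigl(\bpi_\ell(d)-\bpi_\ell(d')\bigr)^+. \label{eq:gain}
\end{align}
We have $(X-x)\setminus S\subseteq Y\subseteq B-x$, and $d(B-x)=d'$ by Fact 1(a). So Lemma 4(b) applies, and bounds the right side of \eqref{eq:gain} by $\sum_{s\in S}q(s,X)$. The deviation therefore gains nothing.

\subsection{Revenue}

Let $B$ be the set of bids, let $p$ and $j$ be as in Theorem 1A, and put $\Lambda=\ln(2jp)$. If $j\leq36\Lambda$, the bound follows from $\mu(B)\geq0$. Assume $j>36\Lambda$. Then $j>24$, and so $\Lambda>3$. Choose the offer $\ell=(i,m)$ with
\begin{align*}
m=\bigl\lfloor\sqrt{j/\Lambda}\bigr\rfloor\geq6,\qquad i=\lfloor mp\rfloor.
\end{align*}
As $p\geq1$, we have $(1-\frac1m)p\leq p_\ell\leq p$. Hence $c_\ell\geq(1-\frac2m)p$ and $d_\ell(B)\geq j-3$. By Eq.~\eqref{eq:params} and $m^2\leq j$,
\begin{align*}
T_\ell\ln(1/\nu_\ell)\leq mp\ln(m^5p^3)\leq3mp\Lambda.
\end{align*}
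Lemma 4(c) now gives
\begin{align*}
\mu(B)\geq\Bigl(1-\frac2m\Bigr)p\,(j-6)-3mp\Lambda-2\geq p\Bigl(j-\frac{2j}{m}-3m\Lambda-8\Bigr).
\end{align*}
We have $\frac67\sqrt{j/\Lambda}\leq m\leq\sqrt{j/\Lambda}$ and $\sqrt{j\Lambda}>6\Lambda>18$. The three subtracted terms therefore total at most $(\frac73+3+\frac49)\sqrt{j\Lambda}<6\sqrt{j\Lambda}$. This proves Theorem 1A, and with it Theorem 1. \qed

\section{Proof of Theorem 2}

Write $\bar F(p)=\Pr_{z\sim F}\{z\geq p\}$. Taking expectations in Lemma 4(c) for a fixed offer $(i,m)$ gives
\begin{align*}
\liminf_{n\to\infty}\frac1nE[SMP(v)]\geq e^{-1/m}\,\frac im\,\bar F\Bigl(\frac im\Bigr).
\end{align*}
Every positive rational $p$ can be written as $i/m$ with $m$ arbitrarily large, so the left side is at least $p\bar F(p)$. Approaching any real price by rationals from below shows that it is at least $r_F$. By Theorem D, the expected total fees are at most $nr_F$. The first two claims follow.

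Suppose $F$ has a finite positive mean, so that $0<r_F<\infty$. Clearly $E[R(v)]\geq nr_F$. For any $H>0$, treating the prices $p\leq H$ and $p>H$ separately gives
\begin{align*}
\frac{R(v)}n\leq r_F+H\sup_p\Bigl|\frac{D(p)}n-\bar F(p)\Bigr|+\frac1n\sum_{i:\,v_i>H}v_i.
\end{align*}
The expectation of the middle term tends to $0$, by the Glivenko--Cantelli theorem and bounded convergence. The expectation of the last term does not depend on $n$, and tends to $0$ as $H\to\infty$. Hence $E[R(v)]/n\to r_F$, which gives the last claim. \qed

\section{Proof of Theorem 3}

Apply Section 5.1 with one offer $\ell$ for each price list $f_\ell$. Take $p_\ell=H$, $\lambda_\ell=\lambda$, $\nu_\ell=1/N$ and $\kappa=\infty$. Let $H a_\ell(x)$ be the payment of the bid $x$ under $f_\ell$.

The miner is asked to include all bids. In a block $X$, each bid $x$ is served under a list drawn from $\bpi(d(X-x))$, so its expected fee is $q(x,X)$. As in SMP, the miner receives the fraction of the fees that makes its expected reward $\mu(X)$. Lemma 4(a) shows that this fraction is at most $1$, and gives Miner IC exactly as in Section 5.3. Since $\tau=T_\ell\leq H/\lambda$ and $c_\ell d_\ell(X)=e^{-\lambda}R_{f_\ell}(X)$, the revenue bound follows from Lemma 4(c).

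Consider a user with valuation $w$ who faces the bids $Y$. Put
\begin{align*}
u^\ast=\max_{\omega\in\Omega}w(\omega),\qquad u_\ell=\max_{\omega\in\Omega}\bigl(w(\omega)-f_\ell(\omega)\bigr)^+,
\end{align*}
so that $0\leq u^\ast-u_\ell\leq H$. Truthful bidding gives her $\sum_\ell\bpi_\ell(d)u_\ell\geq0$, where $d=d(Y)$. Suppose instead that she reports $x$ and adds a set $S$ of fake bids. Let $X=Y\cup S\cup\{x\}$ and $d'=d(X-x)$. Her expected utility is at most $\sum_\ell\bpi_\ell(d')u_\ell-\sum_{s\in S}q(s,X)$. By the calculation in Eq.~\eqref{eq:gain} and Lemma 4(b), she gains nothing. \qed

\section{Proof of Theorem 4}

Throughout, $h$ is sufficiently large and $n=h^2$. Suppose, to the contrary, that
\begin{align}
M(v)\geq R(v)-\frac14R(v)\sqrt{\frac{\ln R(v)}{k^\ast(v)}} \label{eq:contra}
\end{align}
for every vector $v$ of at most $n$ bids from $\{1,h\}$ with $k^\ast(v)>h$.

Draw $n$ iid values, each equal to $h$ with probability $1/h$ and to $1$ otherwise. This distribution has $r_F=1$, so $E[M(v)]\leq n$ by Theorem D. We will contradict this. Let $J$ be the number of values equal to $h$. It has mean $h$ and variance $h-1$. Put $g=\frac34\sqrt{h\ln h}$.

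\stmt{Fact 2.} If $J\leq2h$, then $M(v)\geq n-h\sqrt{\ln h}$.

\pf Let $v'$ consist of the bids equal to $1$. Then $R(v')=k^\ast(v')=n-J>h$. The miner may ignore all other bids, so Miner IC and Eq.~\eqref{eq:contra} give
\begin{align*}
M(v)\geq M(v')\geq n-2h-\tfrac14\sqrt{n\ln n}\geq n-h\sqrt{\ln h},
\end{align*}
as claimed. \qed

\stmt{Fact 3.} If $h+g\leq J\leq2h$, then $M(v)\geq n+h^{3/2}$.

\pf Here $hJ>n$, so $k^\ast(v)=J$ and $R(v)=hJ\leq h^3$. By Eq.~\eqref{eq:contra},
\begin{align*}
M(v)\geq hJ-\frac h4\sqrt{3J\ln h}\geq n+\frac{3-\sqrt6}{4}\,h\sqrt{h\ln h},
\end{align*}
which is at least $n+h^{3/2}$ for large $h$. \qed

\stmt{Fact 4.} $\Pr\{J>2h\}\leq1/h$, and $\Pr\{h+g\leq J\leq2h\}\geq h^{-1/3}$.

\pf The first bound is Chebyshev's inequality. For the second, the local de Moivre--Laplace estimate, which follows from Stirling's formula, gives
\begin{align*}
\Pr\{J=h+i\}=(1+o(1))\,\frac{e^{-i^2/(2h)}}{\sqrt{2\pi h}}
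\end{align*}
uniformly over the integers $0\leq i\leq h^{0.6}$. Summing over the integers $i\in[g,\,g+\sqrt h]$ yields a probability of at least $h^{-9/32-o(1)}$, and $9/32<1/3$. \qed
\vskip 8pt

Rewards are nonnegative, so Facts 2--4 imply
\begin{align*}
E[M(v)]\geq\Bigl(1-\frac1h\Bigr)\bigl(n-h\sqrt{\ln h}\bigr)+h^{3/2}\cdot h^{-1/3}\geq n-h-h\sqrt{\ln h}+h^{7/6}.
\end{align*}
For large $h$ this exceeds $n$, which is the desired contradiction. \qed

\section{Proof of Theorem 5}

Let $f_i(v)$ be the expected fee of user $i$, so that $\sum_if_i(v)=M(v)+\beta(v)$. For a set $A$ of users, let $v_A$ be the vector of their bids.

\stmt{Lemma 5.} $\sum_{i\in A}f_i(v)\leq M(v_A)+\beta(v)$ for all $v$ and $A$.

\pf A miner facing $v_A$ can fabricate the remaining bids of $v$, and then follow the inclusion rule. Its expected net income is $M(v)-\sum_{i\notin A}f_i(v)=\sum_{i\in A}f_i(v)-\beta(v)$. By Miner IC, this is at most $M(v_A)$. \qed
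\vskip 8pt

To prove (a), let $M_1(z)$ be the expected reward when there is a single bid $z$. Let $F$ be the distribution on $[1,H]$ with $\Pr\{z\geq p\}=1/p$ for $1\leq p\leq H$. It has mean $1+\ln H$, and $r_F=1$. By Theorem D, $E[M_1(z)]\leq1$. Hence some $z\in[1,H]$ has $M_1(z)\leq z/(1+\ln H)$. Let $v$ consist of $n\leq K$ copies of this $z$. Lemma 5 with $A=\{i\}$ and $\beta=0$ gives $f_i(v)\leq M_1(z)$. Summing over $i$ and using $R(v)=nz$ proves (a).

For (b) we use a standard two-point argument, which says that a truthful mechanism cannot learn the right price from few users.

\stmt{Lemma 6.} For every $m\geq1$ there is a distribution $F$ on $\{1,2\}$ with $r_F\leq\frac32$ such that, for $m$ iid values from $F$, we have $E[M(v)]\leq mr_F-\frac18\sqrt m$.

\pf Let $\gamma=\frac1{2\sqrt m}$, and let $F_\pm$ give the value $2$ probability $\frac12(1\pm\gamma)$. Then $r_{F_+}=1+\gamma$ and $r_{F_-}=1$.

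Fix a user and the bids of the others. Let $\alpha$ be her probability of confirmation when she bids $1$. Let $y_1$ and $y_2$ be her expected fees when she bids $1$ and $2$. Then $y_1\leq\alpha$, and truthfulness gives $2-y_2\geq2\alpha-y_1$. So her expected fee under $F_\pm$ is
\begin{align*}
y_1+\tfrac12(1\pm\gamma)(y_2-y_1)\leq1\pm\gamma(1-\alpha).
\end{align*}
Now average over the other $m-1$ bids. Her expected fee falls short of $r_{F_+}$ by at least $\gamma E_+[\alpha]$ under $F_+$. It falls short of $r_{F_-}$ by at least $\gamma(1-E_-[\alpha])$ under $F_-$.

The two laws of the other bids have Hellinger affinity $(1-\gamma^2)^{(m-1)/2}$. Their total variation distance is therefore at most $\sqrt{1-(1-\gamma^2)^{m-1}}\leq\gamma\sqrt m=\frac12$. Hence the two shortfalls add up to at least $\gamma/2$. Summed over the $m$ users, they add up to at least $\frac14\sqrt m$, and one of $F_+$, $F_-$ accounts for at least half of this. The lemma follows, since the reward is at most the total fees. \qed
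\vskip 8pt

Take any $m\leq n$, let $F$ be given by Lemma 6, and draw $v\in\{1,2\}^n$ iid from $F$. By hypothesis,
\begin{align}
E[M(v)]\geq(1-\epsilon)E[R(v)]\geq(1-\epsilon)\,n\,r_F. \label{eq:hyp}
\end{align}
For $m=n$, Lemma 6 and Eq.~\eqref{eq:hyp} give $\frac32\epsilon n\geq\frac18\sqrt n$, that is, $\epsilon\geq\frac1{12\sqrt n}$.

For general $m$, let $A$ be the set of $m$ users with the largest expected fees. By Eq.~\eqref{eq:hyp}, these fees total at least $(1-\epsilon)mr_F$. Lemmas 5 and 6 then give
\begin{align*}
E[\beta(v)]\geq(1-\epsilon)mr_F-E[M(v_A)]\geq\tfrac18\sqrt m-\tfrac32\epsilon m.
\end{align*}
Choose $m=\lceil(24\epsilon)^{-2}\rceil$, which is at most $n$ because $(24\epsilon)^{-2}\leq n/4$. The right side is then at least $\frac1{192\epsilon}-\frac1{384\epsilon}-\frac32\epsilon$. This proves (b) and completes the proof of Theorem 5. \qed

\end{document}
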